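# Reconstructing bounded-degree graphs with $n^{7/6+o(1)}$ distance queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected graph of bounded degree on $n$ known vertices is hidden, and a query returns the distance between two vertices. We give a Las Vegas algorithm that finds all edges with $n^{7/6+o(1)}$ expected queries. The best previous bound was $n^{4/3+o(1)}$. We also give a deterministic algorithm with $n^{4/3+o(1)}$ queries, which settles the open question of whether $\tilde O(n^{3/2})$ queries suffice without randomness.

## 1. Introduction

Let $G=(V,E)$ be a connected, undirected, unweighted graph with $n$ vertices and maximum degree at most $\Delta$, where $2\le\Delta\le n$. An algorithm is given $V$ and $\Delta$. It must find $E$ by querying distances $d(u,v)$.

**Previous results.** For bounded $\Delta$, the following were known.

- Kannan, Mathieu and Zhou [8] gave a randomized algorithm with $\tilde O(n^{3/2})$ queries. They asked whether a near-linear number suffices.
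- Buraczewski and Gawrychowski [5] obtained the best previous bound in November 2026. Their randomized algorithm uses $n^{4/3}(\Delta\log n)^{O(\log\log n)}$ expected queries.
- The best lower bound is $\Omega(n\log n)$, due to Bastide and Groenland [3].

Kaudan and Nayyeri [9] record as open whether a *deterministic* algorithm can achieve $\tilde O(n^{3/2})$ queries.

**New results.** Both of our algorithms run in polynomial time.

**Theorem 1.** If $\Delta=n^{o(1)}$, then a randomized algorithm that is always correct reconstructs $G$ with $n^{7/6+o(1)}$ expected distance queries.

**Theorem 2.** Let $D$ be the diameter of $G$, which need not be known. A deterministic algorithm reconstructs $G$ with
$$n\cdot\min\{n^{1/3},D\}\cdot\exp\Big(O\big(\sqrt{\log n\,\log(\Delta\log n)}\big)\Big)$$
distance queries.

For $\Delta=n^{o(1)}$, Theorem 2 gives $n^{4/3+o(1)}$ queries, answering the deterministic question with a polynomial factor to spare. On bounded-degree expanders it gives $n^{1+o(1)}$. Theorem 1 halves the gap between the exponents of the known upper and lower bounds. The near-linear question for general bounded-degree graphs remains open.

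**Method and credits.** Our starting point is the covert set-cover algorithm of Sen and Muralidhara [11]. It runs greedy set cover without knowing the sets. In each round it samples uncovered elements, queries them, and accepts sets that contain logarithmically many samples. One sample pays for many greedy choices. We apply this idea with the balls of $G$ as the hidden sets.

We cover the edges by vertex sets called *cells*, and repeatedly cover each cell by balls to obtain smaller cells. Recursive cell decompositions appear in [8, 5]. In particular, [5] uses cells of small overlap to find neighbors, and finds centers by sampling followed by local exploration. Sampling followed by local descent goes back to Aldous [1].

Suppose the budget is $nX$ queries. The approach of [5] corresponds to the balance $nX=n^2/X^2$. We first learn a spanning tree and cut it into *pieces* of about $X$ vertices. This saves three more factors of $X$:

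1. The search for a ball center moves from piece to piece, so it needs fewer random starting points.
2. That search is needed only while a cell meets more than $X^2$ pieces. A girth argument, as for greedy spanners [2], pays for the edges that remain hard to find.
3. All cells sample from the same few pieces, so one table of queries serves all greedy choices in a round.

The balance becomes $nX=n^2/X^5$, so $X=n^{1/6}$.

We also use multiplicative reweighting in the style of [6, 4], geometric random radii in the style of Linial and Saks [10], and a binary search related to [7, 12]. Apart from Chernoff bounds, the only result used as a black box is the following.

**Fact 3** ([8]; Theorem 2 in the arXiv version). Given an oracle that returns a shortest path between two queried vertices, a deterministic polynomial-time algorithm reconstructs $G$ with $n^{1+O(\sqrt{(\log\log n+\log\Delta)/\log n})}$ oracle calls.

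## 2. Two basic operations

Write $B(z,R)=\{v:d(z,v)\le R\}$. To *query $z$ against $U$* is to query $d(z,u)$ for every $u\in U$.

### Splitting regions

Let $F$ be a connected spanning subgraph of $G$. Fix $s\in V$ and let $h(v)=d_F(s,v)$ be the *depth* of $v$. Write $x\preceq y$ if $d_F(x,y)=h(y)-h(x)$. This is a partial order. If $x\preceq y$, then every vertex on a shortest $x$–$y$ path in $F$ lies between $x$ and $y$ in this order.

A *region* is a set $U$ with a root $o\in U$ such that

- $o\preceq u$ for all $u\in U$, and
- if $o\preceq y\preceq u$ and $u\in U$, then $y\in U$.

For example, $V$ is a region with root $s$. For $y\in U$, put $U_y=\{u\in U:y\preceq u\}$. A *successor* of $x$ is an $F$-neighbor $y\in U$ with $h(y)=h(x)+1$.

**Lemma 4.** Let $U$ be a region with root $o$.

(a) If $y\in U\setminus\{o\}$, then $U_y$ and $U\setminus U_y$ are regions with roots $y$ and $o$. Moreover, $y$ has a neighbor in $U\setminus U_y$.

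(b) Let $N\subseteq V$ and $m=|U\cap N|\ge2$. Call $x\in U$ *heavy* if $|U_x\cap N|>m/2$. The root is heavy. A heavy vertex with no heavy successor has a successor $y$ with
$$m/(4\Delta)\le |U_y\cap N|\le m/2.$$

*Proof.* The two sets in (a) are regions by transitivity. The vertex before $y$ on a shortest $o$–$y$ path is the required neighbor.

For (b), a heavy $x$ has $|U_x\cap N|\ge2$. Hence $U_x\setminus\{x\}$ contains at least $|U_x\cap N|/2>m/4$ points of $N$. This set is covered by the sets $U_y$ of the at most $\Delta$ successors of $x$. ∎

### Carving cells

To *carve* a set $U$, start with $W=U$. A step chooses a center $z\in V$, possibly outside $U$, and an integer radius $R\ge0$. It creates the *child* $W\cap B(z,R+1)$ and then deletes the *core* $W\cap B(z,R)$ from $W$. When the steps stop, the remaining set $W$ is the *leftover child*. Empty children are discarded.

Every edge with both ends in $U$ has both ends in some child. Indeed, take the first step that deletes one of its ends, or the leftover child if there is no such step.

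## 3. The deterministic algorithm

We first approximate all distances, and then use the approximation to find ball centers.

**Proposition 5.** For every integer $\rho\ge1$, one can deterministically compute a function $\tilde d$ with $|\tilde d-d|\le4\rho$ on all pairs, using $O(n^2/\rho^2+\Delta^2\rho n\log n)$ queries.

*Proof.* Take $F=G$ and query any vertex $s$ against $V$. Choose a residue class of depths modulo $\rho$ whose vertex set $N$ has size at most $n/\rho$. Query all pairs in $N$.

Starting from $V$, split every region $U$ with $|U\cap N|\ge2$ as follows. Let $x$ be a deepest heavy vertex among the root and the vertices of $U\cap N$. The known distances identify $x$. Query $x$ against $U$ to find its successors, and query each successor against $U$. If a successor is heavy, move to it and repeat.

There are fewer than $\rho$ moves, since otherwise we would reach a deeper heavy vertex of $N$. Thus $O(\Delta\rho|U|)$ queries find a vertex $y$ as in Lemma 4(b), together with $U_y$. Recurse on $U_y$ and $U\setminus U_y$.

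The recursion has depth $O(\Delta\log n)$, and regions at the same recursion depth are disjoint. It therefore costs $O(\Delta^2\rho n\log n)$ queries.

Both sides of every split meet $N$, so there are at most $\max\{1,|N|\}$ final regions. Each contains at most one vertex of $N$. Any $2\rho$ consecutive depths include two from the chosen residue class, so every vertex is within distance $2\rho$ of the root of its final region. Query all pairs of these roots, and let $\tilde d(u,v)$ be the distance between the roots for $u$ and $v$. ∎

**Proposition 6.** Suppose we are given an integer $\eta\ge1$ and a function $\tilde d$ with $|\tilde d-d|\le\eta$ on all pairs. Then $G$ can be reconstructed deterministically with $\eta n\exp(O(\sqrt{\log n\log(\Delta\log n)}))$ queries.

*Proof.* Put
$$b=\Delta^2+1,\qquad A=\lceil4b\ln n\rceil+1,\qquad K=\big\lceil e^{\sqrt{\ln n\ln A}}\big\rceil,\qquad M_i=n/K^i.$$
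At level $i$ we have a family of cells with three properties:

- Every edge lies inside a cell.
- Each cell has at most $M_i$ vertices.
- Each vertex lies in at most $A^i$ cells.

Level $0$ is $\{V\}$. At level $i$, we can find all neighbors of any vertex with $A^iM_i$ queries, by querying it against its cells.

Let $\theta=M_{i+1}/b$. If $\theta\ge1$, we form level $i+1$ by carving each cell $U$. Initially every vertex of $U$ has weight $w(v)=1$, and individual weights will only increase. While $w(W)\ge\theta$, we perform a step satisfying
$$w(\text{core})\ge\theta,\qquad w(\text{child})\le b\,w(\text{core}),\qquad |\text{child}|\le b\theta. \tag{1}$$

*Finding a step.* If a vertex of $W$ has weight at least $\theta$, let $z$ be a vertex of maximum weight in $W$ and take $R=0$. The child has at most $\Delta+1\le b$ vertices, so (1) holds.

Otherwise define
$$f(z)=\min\{R:w(W\cap B(z,R))\ge\theta\}\ge1.$$
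Define $\tilde f$ in the same way using $\tilde d$, so that $|\tilde f-f|\le\eta$. Start at a minimizer $z$ of $\tilde f$. Then $f(z)\le\min f+2\eta$. While some $y\in B(z,2)$ has $f(y)<f(z)$, move to it. There are at most $2\eta$ moves.

At the final vertex $z$, take $R=f(z)$. We have
$$B(z,R+1)\subseteq\bigcup_{y\in B(z,2)}B(y,R-1).$$
There are at most $b$ balls on the right, and each has weight less than $\theta$ in $W$. The child therefore has weight less than $b\theta$, which proves (1).

At each position, listing $B(z,2)$ and evaluating $f$ on it costs $O(bA^iM_i)$ queries. So a step costs $O(\eta bA^iM_i)$ queries.

*Reweighting.* After each step, multiply the weight of every surviving member of the child by $1+1/(2b)$. By (1), the step and the reweighting together decrease $w(W)$ by at least $w(\text{core})/2\ge\theta/2$. Thus there are at most $2|U|/\theta$ steps, and no weight exceeds $n$.

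A vertex is therefore reweighted at most $4b\ln n$ times and lies in at most $A$ children. All children, including the leftover, have size at most $b\theta=M_{i+1}$. This establishes the three properties at level $i+1$.

*Cost.* The cells at level $i$ have total size at most $A^in$. Carving them costs
$$O\big((A^in/\theta)\cdot\eta bA^iM_i\big)=O(\eta b^2KA^{2i}n).$$
The last level $k$ has $k\le\ln n/\ln K$, so $A^k\le K$. It also has $M_k<bK$, so querying all pairs inside its cells costs at most $bK^2n$. The total is $O(\eta b^2K^3n)$, as required. ∎

**Proof of Theorem 2.** Query one vertex against $V$ to learn its eccentricity $e$. Then $e\le D\le2e$. If $e\le n^{1/3}$, apply Proposition 6 with $\tilde d=0$ and $\eta=2e$. Otherwise apply Proposition 5 with $\rho=\lceil n^{1/3}\rceil$, followed by Proposition 6 with $\eta=4\rho$. ∎

## 4. The randomized algorithm

Fix a sufficiently small $\varepsilon>0$. Assume that $\Delta\le n^{\varepsilon^5}$ and that $n$ is sufficiently large in terms of $\varepsilon$. Write $x\lesssim y$ if $x\le n^{C\varepsilon}y$ for an absolute constant $C$. Set
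$$X=\lceil n^{1/6}\rceil,\qquad \rho=\Delta X,\qquad \ell=\rho(2\lceil\log_2n\rceil+2),\qquad t=\lceil200\ln n\rceil,$$
$$K=n^{3\varepsilon},\qquad \beta=n^{-\varepsilon^3},\qquad r=\lceil10/\varepsilon^3\rceil+1,\qquad b=\Delta^{r+1}.$$
Every ball of radius $r$ has at most $b\le n^\varepsilon$ vertices. We will use $\lesssim nX$ queries.

Below, "w.h.p." means with failure probability at most $n^{-10}$, conditional on the history before the relevant random choices. We analyze a run up to its first failure and take a union bound at the end.

### 4.1 A spanning tree and its pieces

**Lemma 7.** With probability at least $1-n^{-9}$, a spanning tree $T$ of $G$ can be found with $O(\Delta^3n\log^2n)$ queries.

*Proof.* Take $F=G$, learn all depths from some vertex, and start with the region $V$. For a region $U$ with $|U|\ge2$, query $O(\Delta^2\log n)$ independent uniform members against $U$. W.h.p. this estimates every ratio $|U_y|/|U|$ to within $1/(16\Delta)$.

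By Lemma 4(b) with $N=V$, some $y$ has an estimate in $[3/(16\Delta),5/8]$. Choose any such $y$. Its true ratio lies in $[1/(8\Delta),3/4]$.

Query $y$ against $U$. This gives $U_y$ and, by Lemma 4(a), an edge joining $U_y$ to $U\setminus U_y$. Keep that edge and recurse on both regions. There are $n-1$ splits, and the recursion depth is $O(\Delta\log n)$. ∎

Root $T$ and repeatedly remove a minimal rooted subtree with at least $X$ vertices. These subtrees and the final remainder, if any, are the *pieces*. Each piece is connected in $T$ and has at most $\rho$ vertices. Their number $p$ satisfies $n/\rho\le p\le n/X+1$.

Choose a *representative* in each piece, and let $c(v)$ be the representative of the piece containing $v$. Then $d(v,c(v))<\rho$.

We maintain a graph $H$ of known edges, initially $T$, and add edges to it one at a time. An edge $uv$ is *long* if $d_H(u,v)>\ell$ just before it is added.

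**Lemma 8.** At most $2p$ long edges are ever added.

*Proof.* View the long edges as a multigraph on the pieces. Suppose it has a cycle of length $g\le2\lceil\log_2n\rceil+2$, where loops and parallel pairs count as cycles. Just before the last edge of this cycle was added, its ends had $H$-distance less than $g\rho\le\ell$. This is a contradiction.

If there were more than $2p$ edges, repeatedly deleting vertices of degree at most two would leave a nonempty subgraph of minimum degree at least three. Breadth-first search in that subgraph would find a cycle of the forbidden length. ∎

### 4.2 Cells

We grow a tree of cells from the root $V$ by carving. The leaves are the *current* cells, and every edge of $G$ lies inside one of them. Each cell receives the first type in this list that applies:

1. *Sparse*: it is the leftover child of a narrow cell.
2. *Small*: it has at most $X$ vertices.
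3. *Compact*: its parent is narrow or compact.
4. *Narrow*: it meets at most $X^2$ pieces.
5. *Wide*: it meets more than $X^2$ pieces.

Sparse and small cells are never carved. Current cells of the other three types are *active*. We will maintain two properties.

**(S)** A sparse cell $W$ meets at most $X^2$ pieces, and $|W\cap B(v,\ell)|\le X$ for every $v\in W$.

**(C)** Any two vertices of a compact cell are at distance $O(\rho\log n)$ in $G$.

We process cells in *batches*. Take the largest $i$ for which some active cell has size in $(2^{i-1},2^i]$. Carve all active cells in that size range, and replace them by their children when the batch ends.

Each carving step first chooses a center $z$ and a *base radius* $R$. It then draws an independent integer $J\ge0$ with $\Pr[J\ge j]=\beta^j$ and uses the radius $R+J$. W.h.p. $J\le r-2$. In that case the core contains $W\cap B(z,R)$, and the child lies in $B(z,R+r-1)$.

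**Lemma 9.** For a given carved cell $U$ and vertex $v\in U$, w.h.p. $v$ lies in at most $\lceil10\beta^{-1}\ln n\rceil+1$ children of $U$.

*Proof.* Suppose $v\in W$ before a step, and put $j=d(z,v)-R$. Then $v$ enters the child if and only if $J\ge j-1$. It is deleted if and only if $J\ge j$. Conditional on entering the child, it is therefore deleted with probability at least $\beta$. The probability that it enters $a$ children and survives all of them is at most $(1-\beta)^a$. ∎

### 4.3 Finding a missing edge

The procedure $\mathrm{Extend}(v)$ is called only when $v$ is known to have an incident edge outside $H$. It adds one such edge.

1. **Cheap scan.** Query $v$ against every current non-sparse cell containing it. In every sparse cell containing $v$, query $v$ against the members $u$ with $d_H(u,v)\le\ell$. If a new edge is found, add it and return.
2. **Full scan.** For every sparse cell $W$ containing $v$, query $v$ against the representatives of the pieces meeting $W$. Then query $v$ against all $u\in W$ with $d(v,c(u))\le\rho$. Add one new edge.

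**Lemma 10.** The procedure succeeds. Suppose that each vertex always lies in at most $\mu$ current cells.

(a) A cheap scan costs at most $\mu\max\{M,X\}$ queries, where $M$ is the largest size of an active cell, or $0$ if there is none.

(b) All full scans in the entire run together cost $O(\mu nX)$ queries.

*Proof.* A missing edge $vu$ lies inside a current cell. If the cheap scan fails, that cell is sparse. Since $d(v,c(u))\le\rho$, the full scan tests $u$. Part (a) follows from (S) and $d\le d_H$.

For (b), each member tested in the second part of a full scan is within distance $2\rho\le\ell$ of $v$. By (S), the scan costs at most $\mu(X^2+X)$ queries. The edge it adds is long, because the cheap scan missed it. By Lemma 8, there are at most $2p=O(n/X)$ full scans. ∎

### 4.4 Carving a narrow cell

**Lemma 11.** A narrow cell $U$ can be carved with $\lesssim X|U|$ queries so that its children satisfy (S) and (C).

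*Proof.* Choose $k=\lceil10|U|\ln n/X\rceil$ independent uniform centers from $U$. For each $v\in U$ with $|U\cap B(v,\ell)|>X$, w.h.p. some center lies in $B(v,\ell)$.

Perform one step for each center $z$. Query $z$ against the representatives of the at most $X^2$ pieces meeting $U$. This determines the sets
$$W_i=\{v\in W:d(z,c(v))\le\ell+4\rho i\},\qquad i\ge0.$$
Take the least $i$ with $|W_{i+1}|\le2|W_i|$. Then $i=O(\log n)$. Use the base radius $R=\ell+4\rho i+\rho$. Since $J+1\le r\le2\rho$,
$$W_i\subseteq\text{core}\subseteq\text{child}\subseteq W_{i+1}.$$
Querying $z$ against $W_{i+1}$ therefore determines both the core and the child. This costs at most twice the number of deleted vertices. As $|U|>X$, the total cost is at most $kX^2+2|U|\lesssim X|U|$.

Each child created by a step lies in a ball of radius $O(\rho\log n)$, which gives (C). Each leftover vertex is farther than $\ell$ from every center, which gives (S). ∎

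Children of compact cells inherit (C).

### 4.5 Carving wide and compact cells

Let $U$ be wide or compact. Partition it into *blocks*. If $U$ is wide, the blocks are its nonempty intersections with pieces. If $U$ is compact, they are singletons.

Give each vertex of a block $Q$ the weight $w(v)=|Q|^{\varepsilon-1}$. These weights stay fixed while $U$ is carved. They keep the weight of every block between $1$ and $n^\varepsilon$. Put
$$\Phi(U)=w(U)=\sum_Q|Q|^\varepsilon,\qquad \theta=\Phi(U)/K.$$
We perform carving steps while $w(W)>2\theta$.

**The sample.** For each step, select every block $Q$ independently with probability
$$\pi_Q=t\,w(Q\cap W)/\theta.$$
From each selected block take a uniform member of $Q\cap W$. Call the resulting set $S$.

These probabilities are valid. For a compact cell, $\pi_Q\le tK/X\le1$. For a wide cell, $\Phi(U)>X^2$, so
$$\pi_Q\le\pi:=tn^{4\varepsilon}/X^2\le1. \tag{2}$$

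For a ball $B$, the count $|S\cap B|$ is a sum of independent indicators with mean $m=t\,w(W\cap B)/\theta$. It differs from $m$ by more than $\frac12\max\{m,t\}$ with probability at most $2e^{-t/12}$. There are at most $n^2$ balls, and $V$ is one of them. Hence w.h.p. $t\le|S|\le2tK$, and every ball $B$ satisfies
$$|S\cap B|\ge t\ \Longrightarrow\ w(W\cap B)\ge\theta/2, \tag{3}$$
$$|S\cap B|\le bt\ \Longrightarrow\ w(W\cap B)\le2b\theta. \tag{4}$$

Let $f(z)$ be the least $R$ with $|S\cap B(z,R)|\ge t$. Evaluating $f$ at a vertex costs $|S|\lesssim1$ queries. We have $f\ge1$ and $|f(x)-f(y)|\le d(x,y)$. Call $z$ *stable* if
$$|S\cap B(z,f(z)+r-1)|\le bt.$$

**The step.** Find a stable vertex $z$, as described below. Query it against $W$ and carve with base radius $f(z)$.

**Lemma 12.** Carving $U$ takes at most $2K$ steps. Every child $U'$ of the same type as $U$ satisfies $\Phi(U')\le n^{-\varepsilon^2}\Phi(U)$.

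*Proof.* By (3), each step deletes weight at least $\theta/2$. By (4) and the stopping rule, every child has
$$w(U')\le2b\theta\le n^{-\varepsilon}\Phi(U).$$
Hölder's inequality now gives
$$\Phi(U')=\sum_Q|Q\cap U'|^\varepsilon=\sum_Qw(Q\cap U')^\varepsilon\,w(Q)^{1-\varepsilon}\le w(U')^\varepsilon\,\Phi(U)^{1-\varepsilon}\le n^{-\varepsilon^2}\Phi(U).\qquad∎$$

**Lemma 13.** Given an unstable vertex $z$, we can find $y$ with $f(y)<f(z)$ using $\lesssim1$ calls to Extend and $\lesssim1$ other queries.

*Proof.* For each $u\in S\cap B(z,f(z)+r-1)$, walk from $z$ toward $u$ along a shortest path for $\min\{r,d(z,u)\}$ edges. To make one move, test whether an $H$-neighbor of the current vertex is closer to $u$. If none is, the current vertex has a missing edge, so call Extend and try again. A move needs at most $\Delta$ calls.

The walk toward $u$ ends at a vertex $y_u\in B(z,r)$ with $d(y_u,u)\le f(z)-1$. There are more than $bt$ walks and at most $b$ possible endpoints. So some endpoint $y$ occurs at least $t$ times, and $f(y)\le f(z)-1$. ∎

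**Descent.** From a starting vertex $z$, repeat the following iteration:

1. Evaluate $f$ on the whole piece containing $z$, and move to a minimizer within that piece.
2. If this vertex is stable, stop. Otherwise move to the vertex given by Lemma 13.

An iteration uses $\lesssim1$ calls to Extend and $\lesssim X$ other queries. Every iteration except the last takes $f$ strictly below its minimum on the current piece. In particular, no piece is used in two iterations.

For a compact cell, start at any member of $U$. By (C), the initial value of $f$ is $O(\rho\log n)$. The descent therefore has $\lesssim X$ iterations.

### 4.6 One table for all wide cells

The wide cells of a batch are carved in synchronized *rounds*. In a round, each unfinished wide cell performs one step. A round begins as follows, with fresh randomness.

1. Draw an independent uniform $\xi_P\in[0,1]$ for each piece $P$. Every wide cell $U$ selects its block $Q=P\cap U$ if and only if $\xi_P<\pi_Q$.
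2. The *rows* are the representatives of the pieces with $\xi_P<\pi$.
3. The *columns* are the representatives of $\lceil10p\ln n/X\rceil$ independent uniform pieces.
4. Query every row against every column.

Each cell's sample has exactly the distribution specified in Section 4.5. Samples of different cells are dependent, but we only take union bounds over cells.

W.h.p. there are at most $2\pi p\lesssim n/X^3$ rows. There are $\lesssim n/X^2$ columns. Since $X^6\ge n$, the table costs
$$\lesssim n^2/X^5\le nX \tag{5}$$
queries.

**Lemma 14.** For each wide cell in the round, the table determines a starting vertex from which w.h.p. the descent has at most $3\rho+X+1$ iterations.

*Proof.* By (2), $c(u)$ is a row for every $u$ in the cell's sample $S$. For a column $z$, let $\tilde f(z)$ be the $t$-th smallest of the known numbers $d(z,c(u))$, $u\in S$. Then $|\tilde f(z)-f(z)|\le\rho$. Start at a column $z_0$ minimizing $\tilde f$.

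For the analysis, order the pieces by the value of $f$ at their representatives, breaking ties in a fixed way. Call the first $X$ pieces *good*, and let $\varphi$ be the value at the last good representative. The columns are independent of $S$, so w.h.p. some good piece supplies a column. Hence
$$f(z_0)\le\varphi+2\rho.$$

Every vertex outside the good pieces has $f\ge\varphi-\rho$. If the descent continues beyond $3\rho+1$ iterations, its current value is less than $\varphi-\rho$. All later iterations therefore use good pieces. Each good piece is used at most once. ∎

### 4.7 The cost of all batches

We always have $1\le\Phi\le n$. By Lemma 12, a branch of the cell tree contains at most $1/\varepsilon^2+1$ wide cells, then at most one narrow cell, then at most $1/\varepsilon^2+1$ compact cells. The depth of the tree is thus at most $L=2/\varepsilon^2+3$.

By Lemma 9, the number of cells ever created that contain a given vertex is at most
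$$\mu:=\big(\lceil10n^{\varepsilon^3}\ln n\rceil+2\big)^L\lesssim1.$$
Summing over all cells gives $\sum_U|U|\le\mu n$.

Within one size range, each batch after the first consists of children of the preceding batch. So there are $O(L\log n)$ batches, each with at most $2K$ rounds. By (5), all tables together cost $\lesssim nX$ queries.

Now consider a wide or compact cell $U$. It has at most $2K$ steps, each with $\lesssim X$ descent iterations. Apart from the tables, it uses $\lesssim X$ calls to Extend and $\lesssim X^2+|U|\lesssim X|U|$ other queries. While $U$ is being carved, every active cell has size at most $2|U|$. By Lemma 10(a), its cheap scans also cost $\lesssim X|U|$ queries in total.

A narrow cell costs $\lesssim X|U|$ queries by Lemma 11. All full scans cost $\lesssim nX$ queries by Lemma 10(b). Summing these bounds proves the following.

**Proposition 15.** After $\lesssim nX$ queries, no active cell remains. From then on, each cheap scan costs $\lesssim X$ queries, and all full scans together cost $\lesssim nX$ queries.

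### 4.8 Finding the remaining edges

It remains to identify the vertices on which to call Extend.

**Lemma 16.** Given $s,u$ with $d(s,u)<d_H(s,u)$, we can find a vertex with an incident edge outside $H$ using $O(\Delta\log n)$ queries.

*Proof.* Use the order $\preceq$ of the known graph $F=H$, with depths measured from $s$. Call $v$ *tight* if
$$d_H(s,v)+d(v,u)=d(s,u).$$
The left side is always at least the right side. The vertex $s$ is tight and $u$ is not. If $x\preceq y$ and $y$ is tight, then $x$ is tight, because
$$d_H(s,x)+d(x,u)\le d_H(s,x)+d_H(x,y)+d(y,u)=d(s,u).$$

We maintain a region $U$ whose root $o$ is tight and which contains every tight $v\succeq o$. Initially $U=V$.

While $|U|\ge2$, choose $y$ by Lemma 4(b) with $N=V$. This needs no queries, since $H$ is known. Query $d(y,u)$. If $y$ is tight, replace $U$ by $U_y$. Otherwise no vertex of $U_y$ is tight, and we replace $U$ by $U\setminus U_y$. Both cases preserve the invariant. After $O(\Delta\log n)$ queries, $U=\{o\}$.

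Since $o\ne u$, some $G$-neighbor $v$ of $o$ has $d(v,u)=d(o,u)-1$. Suppose $ov\in H$. Then
$$d(s,u)\le d_H(s,v)+d(v,u)\le d_H(s,o)+d(o,u)=d(s,u).$$
So $v$ is tight and $d_H(s,v)=d_H(s,o)+1$. This gives $v\succ o$, contradicting the invariant. Hence $o$ has a missing edge. ∎

**Proof of Theorem 1.** Build $T$ and carve until no active cell remains. Then run the algorithm of Fact 3, which makes $\lesssim n$ shortest-path calls.

To answer a call $(s,u)$, query $d(s,u)$. While $d_H(s,u)>d(s,u)$, apply Lemma 16 and call Extend on the vertex found. Then return a shortest $s$–$u$ path in $H$.

Each pass through this loop adds an edge, so there are at most $\Delta n$ passes over all calls. By Lemma 16 and Proposition 15, the whole run uses $\lesssim nX$ queries.

Up to the first failure, there are at most $\mu n\le n^2$ carved cells. Each involves $O(n)$ assertions that hold w.h.p. Together with Lemma 7, a union bound shows that all assertions hold with probability at least $1-1/n$.

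Restart the algorithm if it exceeds its query bound or its polynomial time bound, or if a prescribed operation cannot be carried out. A completed run is always correct: $H$ contains only confirmed edges, and every path returned has the queried length $d(s,u)$. The expected number of runs is at most two.

Thus, for every sufficiently small $\varepsilon$, the expected number of queries is at most $n^{7/6+O(\varepsilon)}$ whenever $\Delta\le n^{\varepsilon^5}$ and $n$ is sufficiently large. If $\Delta=n^{o(1)}$, letting $\varepsilon$ tend to zero slowly enough gives $n^{7/6+o(1)}$. ∎
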